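\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Exact linearization of one-sided waves in the generalized Vector Nonlocal Nonlinear Schr\"odinger equation with balanced loss-gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-component Vector Nonlocal Nonlinear Schr\"odinger Equation (VNNLSE) with Balanced Loss-Gain (BLG) and Linear Coupling (LC). The solvable limits found by Ghosh and Ghosh require identical time-modulation of BLG and LC, and a nonlinearity matched to the loss-gain matrix. We remove both requirements for one-sided fields, i.e. fields containing only non-negative wave numbers. The two modulations are independent, the nonlinear strengths are arbitrary bounded functions of time and may have one-sided space modulations, and a class of one-sided complex potentials of any strength is allowed. Whenever the $2\times2$ loss-gain propagator is bounded, an explicit invertible transformation maps the VNNLSE to the free linear Schr\"odinger equation. It is given by a series which converges uniformly for all time, on an explicit ball in $L^1$ and also for packets of any amplitude with a large enough carrier wave number. The power is bounded for all small one-sided data if and only if the propagator is bounded. For constant coefficients the terms of the series are algebraic and give exact periodic and quasi-periodic solutions. Counterexamples show that one-sidedness cannot be dropped, and that $L^1$ cannot be replaced by any $L^r$ with $r>1$.
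\end{abstract}

\tableofcontents

\section{Introduction}

The nonlinear Schr\"odinger equation (NLSE) is the standard model of weakly nonlinear wave packets in optics and in Bose-Einstein condensates. Its $\mathcal{PT}$-symmetric versions describe media in which loss is compensated by gain \cite{KYZ}. Ablowitz and Musslimani \cite{AM} found an integrable nonlocal NLSE (NNLSE) in which the field at $x$ interacts with its complex conjugate at $-x$. The vector equation of Manakov type is integrable too \cite{SG}. The conserved charges of these equations are not positive and give no bound on the field. Indeed, solutions with arbitrarily small $H^1$ norm can blow up \cite{Genoud}.

Solvable models with balanced loss-gain (BLG) and linear coupling (LC) have been constructed by means of a non-unitary transformation \cite{Ghosh,GG1}. Sinha \cite{Sinha} obtained a Lax pair for a constant loss-gain matrix which is pseudo-hermitian with respect to the matrix in the cubic term. Ghosh and Ghosh \cite{GG} introduced a general vector NNLSE (VNNLSE) with time-dependent BLG and LC, a complex potential and two matrices $L$, $M$ of nonlinear strengths. They reduced it to solvable equations, and decided when the resulting solutions are bounded, under two restrictions. First, BLG and LC must have the same time-modulation. Second, either $L=M$ and the loss-gain matrix is $M$-pseudo-hermitian, or $L$ and $M$ are built from the loss-gain propagator and a fixed polarization vector so that an ansatz leads to an ordinary differential equation.

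The initial value problem has been studied mainly for the integrable scalar NNLSE. Inverse scattering gives global solutions for sufficiently regular and localized small data \cite{ZF,RS2}, and slowly decaying data are treated in Ref.~\cite{Takaoka}. The decay in time generally differs from that of linear waves \cite{RS1}; see also Ref.~\cite{growth} on polynomial growth of the $L^2$ norm in an integrable cubic system. Chen, Lu and Wang \cite{CLW} exploited the fact that the NNLSE preserves fields whose Fourier transform is supported on a half-line, and Nakanishi and Wang \cite{NW} treated such data for very general systems with constant coefficients. These two works need neither integrability nor smallness. However, their global solutions lie in spaces where the Fourier transform may grow exponentially or faster, so they do not bound the field or its power.

The purpose of this article is to solve the VNNLSE of Ref.~\cite{GG} for such one-sided fields, without either of the two restrictions. We remove the BLG and LC terms, then the potential, and finally the nonlinearity itself. The last step is an explicit series which converges in $L^1$ and $L^2$, uniformly for $0\le t\le\infty$. Each free wave obeying an explicit bound thus gives an exact global solution, and the solutions depend on two arbitrary functions. We also obtain a necessary and sufficient condition for bounded power which does not involve the nonlinearity. No Lax pair, Hamiltonian or conservation law is used.

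The mechanism is that a one-sided field moves to the right while its $\mathcal{PT}$ image moves to the left, so that the self-induced potential is integrable in time. We prove this in a scale-invariant form by combining Hardy's inequality \cite{HT} with a change of variables of the kind used in bilinear estimates for free waves \cite{OT,Grunrock}. Working with the $L^1$ norm in the interaction picture follows Zhou \cite{Zhou}, whose bound for the local cubic term has the non-integrable factor $1/t$. The removal of the potential adapts Gasymov's series \cite{Gasymov}. To our knowledge, the resulting all-time linearization in $L^1$ is new, even for constant coefficients.

The article is organized as follows. Sec.~2 describes the model, with the assumptions in Sec.~2.1 and the basic estimate in Sec.~2.2. The transformation is constructed in Sec.~3: the potential is removed in Sec.~3.1, and the main result is proved in Sec.~3.2. The condition for bounded solutions is derived in Sec.~3.3, and constant coefficients are treated in Sec.~3.4. Sec.~4 contains a summary. Appendix-I examines the assumptions on the initial data.

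\section{The Model}

Let $\Psi=(\psi_1\ \psi_2)^T$, and write $f^{\#}(x)=f^*(-x)$. The VNNLSE of Ref.~\cite{GG} is
\be
i\Psi_t=-\Psi_{xx}+A(t)\Psi+V(x,t)\Psi+\cN[\Psi,\Psi,\Psi],
\qquad
A=\begin{pmatrix} i\gamma(t)&k^*(t)\\ k(t)&-i\gamma(t)\end{pmatrix},
\label{model}
\ee
\be
\cN[f,h,\chi]=\left\{\big(f^{\#T}Lh\big)P_++\big(f^{\#T}Mh\big)P_-\right\}\chi .
\label{cubic}
\ee
Here $P_\pm=\frac12(\sigma_0\pm\sigma_3)$, $\sigma_0$ is the identity, $\sigma_j$ are the Pauli matrices, and $L(x,t)$, $M(x,t)$ are $2\times2$ matrices. The BLG strength $\gamma(t)$ and the LC strength $k(t)$ are any locally bounded measurable functions of $t\ge0$.

We denote by $|\cdot|$ the Euclidean norm of the entries of a vector or matrix, by $\|\cdot\|$ the operator norm of a matrix, and by $\|\cdot\|_r$ the norm of $L^r(\mathbb R)$. The power is $P(t)=\|\Psi(t)\|_2^2$. We also use
\[
f(x)=\int\hat f(p)e^{ipx}dp,\qquad \tau_af(x)=f(x+a),\qquad
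D=-i\partial_x,\qquad S_t=e^{-itD^2}.
\]
The support of $\hat f$ is called the spectrum of $f$. The Wiener norm $\|f\|_{\cF}$ is $\int|\hat f|\,dp$, or the total variation of $\hat f$ if this is a measure.

\subsection{One-sided fields}

A function is one-sided if its spectrum lies in $[0,\infty)$. The following conditions are assumed in Secs.~2 and 3.

\medskip
\noindent{\bf Condition-I}: The potential has the form
\be
V(x,t)=\int e^{i(px-\omega t)}\,d\hat V(p,\omega),\qquad
v\equiv\int\frac{d|\hat V|(p,\omega)}{p^2-\omega}<\infty,
\label{pot}
\ee
where $\hat V$ is a finite complex measure on the set $p\ge0$, $\omega<p^2$.

\smallskip
\noindent{\bf Condition-II}: The matrices $L$ and $M$ are measurable and one-sided in $x$, and $\|L\|_{\cF}+\|M\|_{\cF}$ is locally bounded in $t$.
\medskip

The number $v$ need not be small. Besides $V=0$, Condition-I allows the lattice $V_0e^{iqx}(1+\delta\cos\omega t)$ with $q>0$, $|\omega|<q^2$, whose static form is known from unidirectional invisibility \cite{Lin}. It also allows Kramers-Kronig potentials \cite{Horsley} such as $iV_0(x+ib)^{-3}$ with $b>0$, for which $v=|V_0|/2b$. Condition-II allows any locally bounded $L(t)$ and $M(t)$, with no relation between them, and also space modulations such as $L_0(t)+L_1(t)e^{iqx}$.

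A solution on $[0,T]$ means a solution of the Duhamel form of Eq.~(\ref{model}) in $C_tL^2_x\cap L^4_tL^\infty_x$. The usual local theory \cite{Tsutsumi} is unaffected by the reflection $x\to-x$. It uses only the Strichartz inequality $\|S_tf\|_{L^4_tL^\infty_x}\le C\|f\|_2$ and the bound $CT^{1/2}\|\Psi\|^2_{L^4_tL^\infty_x}\|\Psi\|_{L^\infty_tL^2_x}$ for the cubic term in $L^1_tL^2_x$. Thus every $L^2$ datum has a local solution, which is unique in both directions of time and continues as long as $P(t)$ stays bounded.

The Fourier transform of $f^{\#}$ is $\hat f^*(p)$. Hence $f^{\#}$ has the same spectrum as $f$, unlike $f^*$. Spectra add under multiplication, so the iteration which constructs the local solution preserves the property of having spectrum in $[\kappa,\infty)$, for each $\kappa\ge0$. For one-sided fields,
\[
\int\Psi^{\#}\otimes\Psi\,dx=2\pi\int\hat\Psi^*(p)\otimes\hat\Psi(-p)\,dp=0 .
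\]
All the Stokes-type moments of Ref.~\cite{GG} therefore vanish, and a different tool is needed to control these fields.

\subsection{The self-induced potential}

We measure the size of a field in two ways. Let $E_0$ be the space of one-sided vector functions in $L^1\cap L^2$. For $\kappa>0$, let $E_\kappa$ consist of the $L^2$ functions with spectrum in $[\kappa,\infty)$ and finite Feichtinger norm \cite{Feichtinger},
\[
\|f\|_{\cG}=\int\|f\,\tau_a\varphi\|_{\cF}\,da,\qquad \varphi(x)=\pi^{-1/4}e^{-x^2/2}.
\]
This norm is finite for Schwartz functions, and is unchanged by translations and by multiplication with $e^{ipx}$. Since $\int\varphi(x+b)^2db=1$, we have
\be
f(x)=\iint c(b,q)\,e^{iqx}\varphi(x+b)\,dq\,db,\qquad \iint|c|\,dq\,db=\|f\|_{\cG},
\label{atoms}
\ee
where $c(b,\cdot)$ is the Fourier transform of $f\tau_b\varphi$. In particular $E_\kappa\subset E_0$. We define
\be
N_0(f)=\|f\|_1,\qquad N_\kappa(f)=\kappa^{-1/2}\|f\|_{\cG}\quad(\kappa>0).
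\ee
Each $E_\kappa$ is a separable Banach space with the norm $N_\kappa+\|\cdot\|_2$, and integrals with values in it are Bochner integrals.

The estimate on which the article rests is
\be
\int_{-\infty}^{\infty}\big\|(S_tf)^{\#}\otimes S_th\big\|_{\cF}\,dt\le\frac14N_\kappa(f)N_\kappa(h),
\qquad f,h\in E_\kappa,\quad\kappa\ge0 .
\label{key}
\ee
To prove it, put $G_a=\tau_a(f^{\#})\otimes h$. This function is integrable and has spectrum in $[2\kappa,\infty)$. The Fourier transform of $(S_tf)^{\#}\otimes S_th$ at $p$ is
\[
\int e^{itq^2-it(p-q)^2}\hat f^*(q)\otimes\hat h(p-q)\,dq=e^{-itp^2}\,\hat G_{2tp}(p).
\]
With the substitution $a=2tp$ at fixed $p>0$, the left side of Eq.~(\ref{key}) becomes
\be
I=\int da\int_{2\kappa}^\infty\frac{|\hat G_a(p)|}{2p}\,dp .
\label{ident}
\ee

For $\kappa=0$ we use Hardy's inequality on the line \cite{HT}: every one-sided $G\in L^1$ satisfies
\be
\int_0^\infty\frac{|\hat G(p)|}{p}\,dp\le\frac12\|G\|_1 .
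\label{hardy}
\ee
In our normalization, the constant comes from writing $G=G_1G_2$ with one-sided factors obeying $\|G_j\|_2^2=\|G\|_1$. Hilbert's inequality then bounds the left side by $\pi\|\hat G_1\|_2\|\hat G_2\|_2=\frac12\|G\|_1$. Eq.~(\ref{hardy}) holds for vector functions with the same constant, as is seen by applying it to $w^\dagger G$ and averaging over unit vectors $w$. Hence
\[
I\le\frac14\int\|G_a\|_1\,da=\frac14\|f\|_1\|h\|_1 .
\]

For $\kappa>0$, Eq.~(\ref{ident}) gives $I\le(4\kappa)^{-1}\int\|G_a\|_{\cF}\,da$. By Eq.~(\ref{atoms}),
\[
\|G_a\|_{\cF}\le\iint|c(b,q)|\,\|h\,\tau_{a-b}\varphi\|_{\cF}\,dq\,db .
\]
The integral of the right side over $a$ is $\|f\|_{\cG}\|h\|_{\cG}$. This completes the proof of Eq.~(\ref{key}).

\section{Transformation to a linear equation}

The first step is the non-unitary transformation of Refs.~\cite{Ghosh,GG}, with the time-ordered propagator in place of an ordinary exponential:
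\be
\Psi=U(t)\Phi,\qquad iU_t=A(t)U,\qquad U(0)=\sigma_0 .
\ee
No commutation property of $A(t)$ is required. Since $\det U=1$, we have $\|U^{-1}\|=\|U\|$. Eq.~(\ref{model}) becomes
\be
i\Phi_t=-\Phi_{xx}+V\Phi+Q_t[\Phi,\Phi]\,\Phi,
\label{phi}
\ee
\[
Q_t[f,h]=\tfrac12\big(f^{\#T}U^\dagger(L+M)Uh\big)\sigma_0
+\tfrac12\big(f^{\#T}U^\dagger(L-M)Uh\big)U^{-1}\sigma_3U .
\]
We shall need to know only one number about this nonlinearity,
\be
g=\frac12\sup_{t\ge0}\Big\{\|U^\dagger(L+M)U\|_{\cF}+\|U^\dagger(L-M)U\|_{\cF}\,\|U^{-1}\sigma_3U\|\Big\}.
\label{g}
\ee
It is finite whenever $U$ and $\|L\|_{\cF}+\|M\|_{\cF}$ are bounded. It can also be finite for unbounded $U$. For example, in the pseudo-hermitian limit of Ref.~\cite{GG} one has $L=M=U^\dagger MU$ and $g=|M|$. These matrix identities are thus replaced by the single condition $g<\infty$.

All the remaining operations belong to one class. We call $K$ a shift operator of mass at most $m$ if
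\be
K=\int d\nu(a,p)\,e^{ipx}\tau_a ,
\label{shift}
\ee
where $\nu$ is a scalar or matrix measure on $\mathbb R\times[0,\infty)$ whose total variation, in operator norm, is at most $m$. We use four properties.
\begin{itemize}
\item[(a)] A product of shift operators is a shift operator, and the bounds on the masses multiply.
\item[(b)] $K$ does not lower the bottom of the spectrum. Its norm is at most $m$ for $N_\kappa$ and for every $\|\cdot\|_r$, since each $e^{ipx}\tau_a$ is an isometry.
\item[(c)] $S_{-t}KS_t$ is a shift operator of mass at most $m$, because
\[
S_{-t}\,e^{ipx}\tau_a\,S_t=e^{itp^2}e^{ipx}\tau_{a+2tp}.
\]
\item[(d)] For one-sided $f$ and $h$, multiplication by $Q_t[f,h]$ is a shift operator of mass at most $g\|f^{\#}\otimes h\|_{\cF}$. This follows from Condition-II and the Cauchy-Schwarz inequality in the matrix indices.
\end{itemize}

\subsection{Removal of the potential}

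We write $\tilde K=S_{-t}KS_t$ for any operator $K$. In this subsection all operators act on one-sided $L^2$ functions. We construct a scalar operator $W(t)$ such that
\be
i\partial_t\tilde W=\tilde V\tilde W,
\label{inter}
\ee
and such that $W$ and $W^{-1}$ are shift operators of mass at most $e^v$.

Take points $(p_j,\omega_j)$, $j=1,\dots,n$, in the set of Condition-I, and put
\[
e_j=e^{i(p_jx-\omega_jt)},\quad q_j=\sum_{l\le j}p_l,\quad \Omega_j=\sum_{l\le j}\omega_l,\quad
R_j=\big(q_j^2-\Omega_j+2q_jD\big)^{-1}.
\]
With $d_l=p_l^2-\omega_l>0$ we have $q_j^2-\Omega_j\ge d_1+\dots+d_j$, because all $p_l\ge0$. On one-sided functions $D=|D|$, so that
\[
R_j=\int_0^\infty e^{-y(q_j^2-\Omega_j)}\,e^{-2yq_j|D|}\,dy .
\]
The last factor is convolution with a Poisson kernel of unit mass, or the identity if $q_j=0$. Hence $R_j$ is a shift operator of mass at most $(d_1+\dots+d_j)^{-1}$. We set $W_0=Z_0=1$ and
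\begin{align}
W_n&=(-1)^n\int e_n\cdots e_1\,R_1\cdots R_n\prod_{j=1}^nd\hat V(p_j,\omega_j),\nonumber\\
Z_n&=\int e_1R_1\,e_2R_2\cdots e_nR_n\prod_{j=1}^nd\hat V(p_j,\omega_j).
\label{WZ}
\end{align}
The sum of $\prod_j(d_1+\dots+d_j)^{-1}$ over all orderings of $d_1,\dots,d_n$ is $(d_1\cdots d_n)^{-1}$, by induction on $n$. Therefore $W_n$ and $Z_n$ have mass at most $v^n/n!$, and $W=\sum W_n$, $Z=\sum Z_n$ have mass at most $e^v$. Time enters Eq.~(\ref{WZ}) only through phases. Consequently the measure which represents $W(t)$ in Eq.~(\ref{shift}) is dominated by a positive measure $\nu_*$ of mass at most $e^v$ which does not depend on $t$.

Each integrand in Eq.~(\ref{WZ}) has the form $K=e^{i(qx-\Omega t)}b(D)$, for which
\be
\tilde K=e^{iqx}\,b(D)\,e^{it(q^2-\Omega+2qD)} .
\label{osc}
\ee
Applying $i\partial_t$ cancels the last factor $R_n$ and changes the sign. Differentiation under the integral is allowed because $\hat V$ is finite. We obtain $i\partial_t\tilde W_n=\tilde V\tilde W_{n-1}$ and $i\partial_t\tilde Z_n=-\tilde Z_{n-1}\tilde V$ in the strong sense. Summation gives Eq.~(\ref{inter}) and shows that $\tilde Z\tilde W$ does not depend on $t$.

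Now $\tilde Z\tilde W-1$ is an absolutely convergent superposition of terms (\ref{osc}) with $q^2-\Omega>0$. Its average over $[0,T]$ tends to zero as $T\to\infty$, by dominated convergence. Hence $ZW=1$. If $V$ is replaced by $\lambda V$, both $W$ and $Z$ are entire in $\lambda$. For small $\lambda$ the operator $W$ is invertible, so $WZ=1$, and this identity extends to all $\lambda$ by analyticity. Thus $Z=W^{-1}$.

\subsection{Removal of the nonlinearity}

We put $\Phi=W(t)S_tf(t)$. By Eq.~(\ref{inter}), Eq.~(\ref{phi}) is equivalent to
\be
\dot f=K_t[f,f]\,f,\qquad
K_t[f,h]=-iS_{-t}W^{-1}Q_t[WS_tf,WS_th]\,WS_t .
\label{profile}
\ee
Choose a reference time $s\in[0,\infty]$ and a function $\phi\in E_\kappa$, and define
\be
f_0=\phi,\qquad f_n(t)=\sum_{a+b+c=n-1}\int_s^tK_r[f_a(r),f_b(r)]\,f_c(r)\,dr .
\label{rec}
\ee

\medskip
\noindent{\bf Result-I}: {\it Let $g<\infty$, $\kappa\ge0$, and suppose that $\phi\in E_\kappa$ satisfies}
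\be
z(\phi)\equiv\frac14\,g\,e^{4v}N_\kappa(\phi)^2\le\frac4{27}.
\label{small}
\ee
{\it (i) The series $f=\sum_nf_n$ converges absolutely in $E_\kappa$, uniformly for $0\le t\le\infty$, and}
\be
\Psi(t)=U(t)\,W(t)\,S_t\sum_{n=0}^\infty f_n(t)
\label{sol}
\ee
{\it solves Eq.~(\ref{model}) for all $t\ge0$. If $X$ is any of the norms $N_\kappa$, $\|\cdot\|_1$, $\|\cdot\|_2$, then}
\be
X\big(f(t)-\phi\big)\le\frac{27}{8}\,z(\phi)\,X(\phi)\le\frac12X(\phi).
\label{near}
\ee
{\it (ii) If the spectrum of $\phi$ lies in $[\kappa_0,\infty)$ with $\kappa_0>0$, only the finitely many terms with $(2n+1)\kappa_0\le p$ contribute at the wave number $p$.}

\noindent{\it (iii) Write $f(t)=F_{t,s}(\phi)$. If $z(\phi)\le1/10$, then}
\be
F_{r,t}\big(F_{t,s}(\phi)\big)=F_{r,s}(\phi)\qquad\text{\it for all } r,t,s\in[0,\infty].
\label{group}
\ee
\medskip

We begin the proof with time-independent $f,h\in E_\kappa$. By properties (a), (c), (d) and Sec.~3.1, $K_t[f,h]$ is a shift operator of mass at most
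\[
\rho_t(f,h)=g\,e^{2v}\iint\big\|(S_t\tau_af)^{\#}\otimes S_t\tau_{a'}h\big\|_{\cF}\,d\nu_*(a,p)\,d\nu_*(a',p') .
\]
Here we used that $\tau_a$ commutes with $S_t$ and that factors $e^{ipx}$ do not change the Wiener norm. Since $\nu_*$ does not depend on time, Eq.~(\ref{key}) gives
\be
\int_0^\infty\rho_t(f,h)\,dt\le\frac14ge^{4v}N_\kappa(f)N_\kappa(h).
\label{rho}
\ee

The recursion needs this bound for time-dependent arguments. For an absolutely continuous path in $E_\kappa$, let
\[
[f]_X=X\big(f(s)\big)+\int_0^\infty X\big(\dot f(r)\big)\,dr ,
\]
and write $[f]$ when $X=N_\kappa$. If $[f]_X$ is finite, it bounds $X(f(t))$ for all $t$, and $f(\infty)$ exists. From $f(t)=f(s)+\int_s^t\dot f\,dr$ and Minkowski's inequality,
\[
\rho_t\big(f(t),h\big)\le\rho_t\big(f(s),h\big)+\int_0^\infty\rho_t\big(\dot f(r),h\big)\,dr .
\]
We treat the second argument in the same way. The arguments of $\rho_t$ on the right then no longer depend on $t$, and Eq.~(\ref{rho}) yields
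\[
\int_0^\infty\rho_t\big(f(t),h(t)\big)\,dt\le\frac14ge^{4v}[f]\,[h].
\]
By property (b), the path $\cT[f,h,\chi](t)=\int_s^tK_r[f(r),h(r)]\chi(r)\,dr$ therefore obeys
\be
\big[\cT[f,h,\chi]\big]_X\le\frac14ge^{4v}\,[f]\,[h]\,[\chi]_X .
\label{tri}
\ee

Induction in Eq.~(\ref{rec}) now gives, with $z=z(\phi)$,
\be
[f_n]_X\le C_nz^nX(\phi),\qquad C_0=1,\quad C_n=\sum_{a+b+c=n-1}C_aC_bC_c .
\label{catalan}
\ee
The partial sums $B_n=\sum_{j\le n}C_jz^j$ satisfy $B_{n+1}\le1+zB_n^3$. Hence they do not exceed any positive $B$ with $1+zB^3\le B$. We may take $B=3/2$ for $z\le4/27$, and $B=6/5$ for $z\le1/10$. This proves the convergence, and $\sum_{n\ge1}C_nz^n\le z(3/2)^3$ gives Eq.~(\ref{near}).

By Eq.~(\ref{tri}) we may sum Eq.~(\ref{rec}) to obtain $f=\phi+\cT[f,f,f]$, which is Eq.~(\ref{profile}). The Strichartz and Minkowski inequalities bound $S_tf(t)$ in $L^4_tL^\infty_x$ by a multiple of $[f]_{L^2}$, and $W$ is bounded on $L^\infty$. Thus $\Psi$ is a solution in the sense of Sec.~2.1, and (i) follows. Part (ii) holds because, by induction, $f_n$ has spectrum in $[(2n+1)\kappa_0,\infty)$.

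For (iii), let $\phi'=F_{t,s}(\phi)$. Then $z(\phi')\le(6/5)^2/10<4/27$. The two sides of Eq.~(\ref{group}), as functions of $r$, are therefore solutions $f'$ and $f$ of Eq.~(\ref{profile}) which agree at $r=t$. If $t$ is finite, they coincide by the uniqueness stated in Sec.~2.1. If $t=\infty$, we apply Eq.~(\ref{tri}) on $[T,\infty]$ with reference time $\infty$. On this interval $[f]$ and $[f']$ tend to $N_\kappa(\phi')$ as $T\to\infty$, so that
\[
[f-f']\le\big(3z(\phi')+o(1)\big)\,[f-f'] .
\]
Since $3z(\phi')<1$, the two paths agree on $[T,\infty]$ for large $T$, and hence everywhere. This completes the proof.

\medskip
The choice $s=0$, $\phi=W(0)^{-1}\Psi_0$ solves the initial value problem. Eq.~(\ref{small}) holds in each of the following cases:
\begin{align}
&\Psi_0\in E_0, && g\,e^{6v}\,\|\Psi_0\|_1^2\le\frac{16}{27};\label{case1}\\
&\Psi_0=e^{i\kappa x}\chi,\ \ \chi\text{ one-sided},\ \ \kappa>0, && g\,e^{6v}\,\|\chi\|_{\cG}^2\le\frac{16}{27}\,\kappa .\label{case2}
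\end{align}
The first case requires no smoothness and no gap in the spectrum. In the second, $\chi$ may be any one-sided Schwartz function, so the amplitude, the power and the $L^1$ norm can all be arbitrarily large.

The choice $s=\infty$ gives the linearization. By Eq.~(\ref{group}), on every solution with $z(f(0))\le1/10$ or $z(f(\infty))\le1/10$, the formulas
\be
\Theta=S_t\,F_{\infty,t}\big(S_{-t}W^{-1}U^{-1}\Psi\big),\qquad
\Psi=UWS_t\,F_{t,\infty}\big(S_{-t}\Theta\big)
\label{lin}
\ee
are inverse to each other, and $\Theta=S_tf(\infty)$. They therefore transform the VNNLSE into
\be
i\Theta_t=-\Theta_{xx}.
\ee
Eq.~(\ref{near}) shows that the nonlinear part of the transformation stays close to the identity for all time. Every Fourier amplitude of $F_{\infty,t}(f(t))$ is a constant of motion, and these constants determine the solution. No logarithmic phase or anomalous power of $t$ occurs.

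\subsection{Bounded solutions}

The dependence on the nonlinearity drops out of the condition for bounded power.

\medskip
\noindent{\bf Result-II}: {\it Let $\|L\|_{\cF}+\|M\|_{\cF}$ be bounded for $t\ge0$. All data in $E_0$ of sufficiently small $L^1$ norm give global solutions of bounded power if and only if $u_*=\sup_{t\ge0}\|U(t)\|$ is finite. In that case every solution of Result-I obeys}
\be
\frac{e^{-v}}{2u_*}\|\phi\|_2\le\|\Psi(t)\|_2\le\frac{3u_*e^{v}}{2}\|\phi\|_2,\qquad
\|\Psi(t)\|_\infty\le\frac{3u_*e^v}{2\sqrt{4\pi t}}\,\|\phi\|_1 .
\label{bounds}
\ee
\medskip

If $u_*$ is finite, so is $g$, and Eq.~(\ref{case1}) covers all small data. The bounds follow from Eqs.~(\ref{sol}), (\ref{near}) and the inequality $\|S_tf\|_\infty\le(4\pi t)^{-1/2}\|f\|_1$.

Suppose instead that $U$ is unbounded. The vectors $w$ for which $U(t)w$ is bounded form a proper subspace $Y$ of $\mathbb C^2$. Consider a solution of any amplitude with spectrum in $[\kappa,\infty)$, $\kappa>0$, and let $\phi=f(0)$. The right side of Eq.~(\ref{profile}) has spectrum in $[3\kappa,\infty)$, so $\hat f(t,p)=\hat\phi(p)$ for $p<3\kappa$. Since $U$ commutes with $W$ and $S_t$,
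\be
P(t)\ge2\pi e^{-2v}\,\tr\big(U\Sigma U^\dagger\big),\qquad \Sigma=\int_\kappa^{3\kappa}\hat\phi\,\hat\phi^\dagger\,dp .
\label{lower}
\ee
Diagonalizing $\Sigma$ shows that the right side is bounded only if $\hat\phi(p)\in Y$ for almost every $p\in(\kappa,3\kappa)$. Every other such solution has unbounded power, in finite or infinite time. There are arbitrarily small data of this kind in $E_0$, which proves Result-II.

For identical modulations, boundedness of $U$ is the condition found in Ref.~\cite{GG} for the special solutions given there. Eq.~(\ref{lower}) shows that no nonlinearity allowed by Condition-II can stop the growth when this condition fails. For $V=0$ and bounded $U$, the convergence of $f$ also gives the law of power oscillation,
\[
P(t)=\tr\big(U(t)\Sigma_\infty U^\dagger(t)\big)+o(1),\qquad \Sigma_\infty=\int f(\infty)f(\infty)^\dagger dx .
\]

\medskip
\noindent{\bf Example-I}: Consider the nonlocal Kerr coupler, $L=\lambda P_+$ and $M=\lambda P_-$ with constant $\lambda$, in any potential obeying Condition-I. Let $k=\beta>0$ be constant, and let $\gamma$ switch between $\Gamma>0$ and $-\Gamma$ after each interval $T$. Here $L\ne M$ and the two modulations differ, so the reductions of Ref.~\cite{GG} do not apply. The matrices $A_\pm=\beta\sigma_1\pm i\Gamma\sigma_3$ satisfy $A_\pm^2=\epsilon_0^2\sigma_0$, with $\epsilon_0^2=\beta^2-\Gamma^2$, and $\tr(A_+A_-)=2(\beta^2+\Gamma^2)$. Hence
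\[
\tr U(2T)=2-4\zeta,\qquad \zeta=\frac{\beta^2\sin^2(\epsilon_0T)}{\epsilon_0^2}.
\]
As $\det U=1$, the propagator is bounded for $0<\zeta<1$ and unbounded for $\zeta>1$. In the first region, Eq.~(\ref{sol}) gives bounded solutions for all data obeying Eq.~(\ref{case1}) or (\ref{case2}). This region contains all sufficiently small $T$, even when $\Gamma\ge\beta$.

\subsection{Constant coefficients}

Let $V=0$, let $A$, $L$, $M$ be constant, and suppose that $|k|>|\gamma|$. Put $\epsilon_0=\sqrt{|k|^2-\gamma^2}$, $\Pi_\pm=\frac12(\sigma_0\pm A/\epsilon_0)$ and $\ell=\max(\|L\|,\|M\|)$. The time integrals can now be done, and fields which do not decay in space can be included. The construction is an infinite-dimensional instance of Poincar\'e's linearization in the absence of small divisors \cite{Arnold}.

Let $\hat\phi$ be any finite vector measure on $[\kappa,\infty)$, and let $m$ be the sum of the total variations of $\Pi_+\hat\phi$ and $\Pi_-\hat\phi$. We start from the linear wave
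\[
\Psi^{(0)}=\sum_\pm\int e^{ipx-i(p^2\pm\epsilon_0)t}\,\Pi_\pm\,d\hat\phi(p).
\]
To obtain $\Psi^{(n)}$, expand $\sum_{a+b+c=n-1}\cN[\Psi^{(a)},\Psi^{(b)},\Psi^{(c)}]$ in plane waves $e^{i(px-\omega t)}$, and multiply each amplitude by
\be
(\omega-p^2-A)^{-1}=\frac{\omega-p^2+A}{(\omega-p^2)^2-\epsilon_0^2}.
\label{res}
\ee

\medskip
\noindent{\bf Result-III}: {\it If $\kappa^2\ge|k|+|\gamma|$ and $\ell m^2\le\frac{16}{27}\kappa^2$, then $\sum_n\Psi^{(n)}$ converges uniformly in $x$ and $t$ to a distributional solution of Eq.~(\ref{model}) with $|\Psi|\le3m/2$.}
\medskip

The operation $\#$ keeps $p$ and reverses $\omega$. Each plane wave of order $n$ is therefore built from $2n+1$ wave numbers $p_j\ge\kappa$, of which $n$ are conjugated. It has $p=\sum p_j$ and $\omega=\sum\eta_j(p_j^2\pm\epsilon_0)$, where $\eta_j=-1$ for the conjugated ones and $\eta_j=1$ for the others. Since $\epsilon_0\le\|A\|=|k|+|\gamma|\le\kappa^2$, we get for $n\ge1$
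\begin{align*}
p^2-\omega&\ge\sum_{j\ne l}p_jp_l+2\sum_{\eta_j=-1}p_j^2-(2n+1)\epsilon_0\\
&\ge4n(n+1)\kappa^2-(2n+1)\epsilon_0\ \ge\ 5\kappa^2 .
\end{align*}
The matrix (\ref{res}) thus has norm at most $1/4\kappa^2$. By induction, the total amplitude of $\Psi^{(n)}$ is at most $C_n(\ell m^2/4\kappa^2)^nm$, with $C_n$ as in Eq.~(\ref{catalan}). The series converges as before. Summing the recursion gives Eq.~(\ref{model}), which proves Result-III.

For $\phi\in E_\kappa$, these are exactly the terms $US_tf_n$ of Result-I with $s=\infty$. To see this by induction, insert $e^{-\delta(r-t)}$ in Eq.~(\ref{rec}). Each plane wave then acquires the factor $(\omega-p^2-A-i\delta)^{-1}$, and dominated convergence allows the limit $\delta\to0^+$ on both sides.

\medskip
\noindent{\bf Example-II}: For $\phi=we^{i\kappa x}$ with a constant vector $w$, the solution is
\be
\Psi=e^{-i\kappa^2t}\sum_{n\ge0}\ \sum_{j\ \mathrm{odd},\ |j|\le2n+1}w_{n,j}\,e^{i(2n+1)\kappa x-ij\epsilon_0t},
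\label{lattice}
\ee
where $w_{0,\pm1}=\Pi_\pm w$ and
\begin{align*}
w_{n,j}={}&\big[j\epsilon_0-4n(n+1)\kappa^2-A\big]^{-1}\\
&\times\sum\Big\{\big(w_{a,j_1}^\dagger Lw_{b,j_2}\big)P_++\big(w_{a,j_1}^\dagger Mw_{b,j_2}\big)P_-\Big\}w_{c,j_3}.
\end{align*}
The last sum runs over $a+b+c=n-1$ and $j_2+j_3-j_1=j$. For every $L$ and $M$, the intensity $|\Psi|^2$ has period $\pi/\kappa$ in space and $\pi/\epsilon_0$ in time, with no nonlinear shift of frequency. Several incommensurate carriers give quasi-periodic solutions in the same way.

If $L=M$ is hermitian and $A^\dagger M=MA$, Eq.~(\ref{lattice}) is the expansion of
\[
\Psi=\frac{U(t)\,w\,e^{i\kappa x-i\kappa^2t}}{1+(w^\dagger Mw/8\kappa^2)\,e^{2i\kappa x}},
\]
which can be checked by substitution in Eq.~(\ref{model}). This function has poles on the real line when $|w^\dagger Mw|=8\kappa^2$. A bound of order $\kappa^2$ on $\ell m^2$ is therefore unavoidable in Result-III.

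\section{Results and Discussions}

We have shown that, for one-sided fields, the solvability of the VNNLSE does not depend on algebraic relations among its coefficients. Identical modulation, the equality $L=M$, pseudo-hermiticity and the tuning of the nonlinear strengths are all replaced by the condition $g<\infty$. Once the linear $2\times2$ equation for $U$ is solved, Eq.~(\ref{sol}) gives the solution for all time, and Eq.~(\ref{lin}) maps it to a free wave. For bounded nonlinear strengths, the power is bounded for all small one-sided data exactly when $U$ is bounded. The proof of Result-I uses the form of the cubic term only through property (d), so it applies to any number of components.

The class of fields is restricted. It does not contain the bright and dark solitons of Ref.~\cite{GG}, and Condition-I excludes the Rosen-Morse and Scarf-II potentials used there. Real nonlinear strengths obey Condition-II only if they are uniform in space. Those solutions are therefore complemented by the present ones, which exist for a much wider class of modulations and couplings. Appendix-I shows that some restriction on the fields is necessary at this level of generality.

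We have not determined the best constant in Eq.~(\ref{case1}), nor the behaviour of one-sided data which violate both Eqs.~(\ref{case1}) and (\ref{case2}). It also remains to be decided when the growth in Eq.~(\ref{lower}) ends in blow-up at a finite time.

\section{Appendix-I}

We examine the assumptions on the data in Result-I, with $V=0$ throughout. In the two counterexamples $A=\beta\sigma_1+i\Gamma\sigma_3$ with $0<\Gamma<\beta$, so that $U$ is bounded. The unit vector $w=(\beta\ \ \epsilon_0-i\Gamma)^T/(\sqrt2\beta)$ satisfies $Aw=\epsilon_0w$.

\medskip
\noindent{\bf The space $L^1$}: Take $L=M=-2\sigma_0$ and
\[
\Psi=\frac{w\,e^{-i\epsilon_0t}}{x+ib},\qquad b>0 .
\]
The self-induced potential is $2/(x+ib)^2$, and it cancels the term $-\Psi_{xx}$. Hence $\Psi$ solves Eq.~(\ref{model}). It is one-sided, because $(x+ib)^{-1}=-i\int_0^\infty e^{ip(x+ib)}dp$. Its norm in every $L^r$ with $r>1$ tends to zero as $b\to\infty$. However, $|\Psi|$ does not depend on time, whereas the power of a free $L^2$ wave leaves every bounded interval. Thus $f(t)$ has no limit in $L^2$, and Result-I fails if $L^1$ is replaced by any $L^r$ with $r>1$.

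\medskip
\noindent{\bf One-sidedness}: Let $L=M$ have the single non-zero entry $M_{21}=1$. Take $\Psi_0=wu_0$, where $u_0$ is any non-zero even Schwartz function. By uniqueness $\Psi=e^{-i\epsilon_0t}wu$, where $u$ is even and
\[
iu_t=-u_{xx}+\frac{\epsilon_0+i\Gamma}{2\beta}|u|^2u,\qquad
\frac{d}{dt}\|u\|_2^2=\frac{\Gamma}{\beta}\|u\|_4^4 .
\]
We argue as in the classical proofs of non-existence of scattering \cite{Barab}. Suppose that $u$ is global and $S_{-t}u\to u_\infty$ in $L^2$. The power is then bounded, and $u_\infty\ne0$ because the power increases. For free waves,
\[
\int_{|x|\le2Rt}|S_tu_\infty|^2dx\ \longrightarrow\ 2\pi\int_{|p|\le R}|\hat u_\infty|^2dp ,
\]
and the limit is positive for large $R$. The same limit holds for $u$. The Cauchy-Schwarz inequality gives $\|u\|_4^4\ge C/t$ with $C>0$ for large $t$, so the power diverges. This contradiction shows that the conclusion of Result-I fails for these two-sided data, however small they are.

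\medskip
\noindent{\bf Two-sided data on finite intervals}: The series remains valid for a long time without one-sidedness. Let $\phi$ be any function with finite $\|\phi\|_{\cG}$, drop the one-sidedness of $L$ and $M$, and allow all real $p$ in Eq.~(\ref{shift}). If $f$ and $h$ are two of the Gaussians in Eq.~(\ref{atoms}), the quadratic phases in $(S_tf)^{\#}S_th$ cancel. The product is a multiple of a real Gaussian times a plane wave. Its Wiener norm therefore equals its maximum modulus, which is at most $[\pi(1+4t^2)]^{-1/2}$. Superposition gives, for general $f$ and $h$,
\[
\int_0^T\big\|(S_tf)^{\#}\otimes S_th\big\|_{\cF}\,dt\le\frac{\sinh^{-1}(2T)}{2\sqrt\pi}\,\|f\|_{\cG}\|h\|_{\cG}.
\]
With this bound in place of Eq.~(\ref{key}), the proof of Result-I(i) with $s=0$ applies on $[0,T]$ whenever $g\|\phi\|_{\cG}^2\sinh^{-1}(2T)\le8\sqrt\pi/27$. Eq.~(\ref{sol}) thus represents the solution for all small data with finite $\|\phi\|_{\cG}$, and for real space modulations, up to a time exponentially large in $1/(g\|\phi\|_{\cG}^2)$.

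\end{document}
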